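# Instability of the quasineutral limit near inhomogeneous Penrose-unstable data, with the sharp exponential rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan and Hauray showed that perturbations of size $\varepsilon^N$ destroy the quasineutral limit of the Vlasov–Poisson system near an unstable homogeneous equilibrium. We remove the homogeneity assumption. In any dimension, it suffices that the velocity profile be Penrose unstable at one point of space, and the datum may be a measure in velocity. A perturbation of size $e^{-(\gamma-\eta)t/\varepsilon}$, where $\gamma$ is the maximal Penrose growth rate, then causes an order-one loss of kinetic energy at time $t$. For smooth data the perturbation can be $O(\varepsilon^\infty)$. For data analytic in space, $t$ can be independent of $\varepsilon$. A matching stability theorem shows that the rate $\gamma$ is optimal for data that oscillate no faster than the Debye scale.

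## 1. Introduction

On $\mathbb T^d\times\mathbb R^d$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $d\ge1$, consider

$$
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad \varepsilon^2\operatorname{div}E=\rho-1,\qquad \rho=\int f\,dv, \tag{1.1}
$$

with $E$ a gradient. In the formal limit $\varepsilon\to0$, the Poisson equation becomes the constraint $\rho=1$. Solutions of the limit system have divergence-free current, and smooth ones conserve the kinetic energy $\iint|v|^2f$.

### 1.1 Known results

Following a suggestion of Grenier [6], Han-Kwan and Hauray [9, Theorem 2.1] proved the following for $d=1$. Let $\mu(v)$ be a smooth Penrose-unstable profile satisfying a technical $\delta$- or $\delta'$-condition. For all $s,N$ there are nonnegative data within $\varepsilon^N$ of $\mu$ in $W^{s,1}$ for which $\|\rho-1\|_{L^1}$, $\|\varepsilon E\|_{L^1}$ and all the norms $\|f-\mu\|_{W^{-r,1}}$ reach order one in time $O(\varepsilon|\log\varepsilon|)$.

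Han-Kwan and Nguyen [11] treated three dimensions. Baradat [1] proved almost-Lyapunov instability for profiles that are measures. Griffin-Pickering and Iacobelli [7, Appendix B] treated the ionic model. The most general result I know is that of Baradat, Ertzbischoff and Han-Kwan [2]. It gives nonlinear instability, and failure of the quasineutral limit, near measure-valued profiles and without the $\delta$-condition.

All these results concern **homogeneous equilibria**. There the rescaling $(t,x)\mapsto(t/\varepsilon,x/\varepsilon)$ reduces the question to the Lyapunov instability of a fixed steady state. For data depending on $x$ there is no such reduction.

In the positive direction, Grenier [5] justified the limit for data analytic in $x$. Han-Kwan and Iacobelli [10] and Iacobelli [14] showed that it survives rough perturbations that are exponentially small in a power of $1/\varepsilon$. For the ionic model, Han-Kwan and Rousset [12] justified the limit for Sobolev data that are Penrose stable at every point.

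### 1.2 Setting

Let $\nu$ be a Borel probability measure on $\mathbb R^d$. As in [5, 1, 2], we write

$$f(t,x,\cdot)=\int n(t,x,w)\,\delta_{w+u(t,x,w)}\,\nu(dw),$$

where

$$
\partial_tn+\operatorname{div}\big(n(w+u)\big)=0,\qquad \partial_tu+(w+u)\cdot\nabla u=E,\qquad \varepsilon^2\operatorname{div}E=\int n\,d\nu-1. \tag{1.2}
$$

For each label $w$, our solutions are $C^1$ in $t$ and analytic in $x$. Thus $f(t)$ is the image of $f(0)$ under the characteristic flow of $E$. It solves (1.1), and does so classically if $f(0)$ is a smooth function.

With hats denoting Fourier coefficients in $x$, put

$$
\|a\|_r=\sum_{\ell\in2\pi\mathbb Z^d}e^{r|\ell|}\sup_w|\hat a(\ell,w)|.
$$

The limiting datum is $f_0=n_0(x,v)\,dx\,\nu(dv)$, where $n_0\ge0$ and $\int n_0\,d\nu=1$ for all $x$. We observe the solution at a time $t_\varepsilon=\varepsilon T_\varepsilon$ with $T_\varepsilon\to\infty$. There are three cases, each with its own range of *admissible* times.

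* **(S) Smooth data.** The measure $\nu$ has a finite second moment, all the functions $\langle v\rangle^m\partial_x^\alpha n_0$ are bounded, and $\operatorname{div}\int vn_0\,d\nu=0$. Admissible means $T_\varepsilon=O(|\log\varepsilon|)$.
* **(G$_\beta$) Gevrey or analytic data**, $0<\beta\le1$. In addition to the hypotheses on $f_0$ in (S), $n_0$ vanishes for $|v|>V$, for some $V\ge1$, and $|\hat n_0(\ell,v)|\le Ce^{-a_0|\ell|^\beta}$ with $a_0>0$. Admissible means $T_\varepsilon\le c\,\varepsilon^{-\beta}$, with $c$ a small constant.
* **(H) Homogeneous data.** Here $n_0=1$ and $\nu$ is arbitrary. Every $T_\varepsilon\to\infty$ is admissible.

In the first two cases, call $f_0$ *regular* if it is a smooth function, Schwartz in $v$; we then take $\nu=C\langle w\rangle^{-d-3}dw$. In case (H), call $f_0$ regular if $\nu$ has a density in $\bigcap_sW^{s,1}$.

Let $W=\mathbb R^d$ in case (H). Otherwise let $W=\{|w|\le2V\}$, with $V=\varepsilon^{-1/8}$ in case (S). Initial data $(n,u)$ are *$R$-resolved* if their spectrum lies in $\{|\ell|\le R/\varepsilon\}$ and $n$ vanishes for $w\notin W$. Labels outside $W$ then carry no mass, and we solve (1.2) for $w\in W$ only.

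The Penrose function and the maximal growth rate are

$$
D(x,k,\lambda)=1+\int\frac{n_0(x,w)\,\nu(dw)}{(\lambda+ik\cdot w)^2},\qquad
\gamma=\sup\{\operatorname{Re}\lambda>0:\ D(x,k,\lambda)=0\text{ for some }x\in\mathbb T^d,\ k\in\mathbb R^d\},
$$

with $\sup\emptyset=0$. Since $|D-1|\le(\operatorname{Re}\lambda)^{-2}$, we have $\gamma\le1$. The condition $\gamma>0$ says that $f_0(x,\cdot)$ is Penrose unstable for at least one $x$.

An example is $f_0=(1-\theta(x))\mu_0(v)+\theta(x)\mu_1(v)$. Here $\mu_0,\mu_1$ are even Schwartz probability densities, $\mu_1$ is unstable, and $\theta:\mathbb T^d\to[0,1]$ is smooth and equals $1$ somewhere.

### 1.3 Results

**Theorem 1 (instability).** *Assume (S), (G$_\beta$) or (H), and let $0<\eta<\gamma$. There are constants $c,c_0,R>0$ with the following property. For every admissible family $T_\varepsilon$ and all small $\varepsilon$, system (1.2) has a solution on $[0,t_\varepsilon]$, with $n_\varepsilon\ge0$ and $R$-resolved initial data, such that*

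$$
\|n_\varepsilon(0)-n_0\|_0+\|u_\varepsilon(0)\|_0\le e^{-(\gamma-\eta)T_\varepsilon}, \tag{1.3}
$$

$$
\|\rho_\varepsilon(t_\varepsilon)-1\|_{L^1}\ge c_0,\qquad \|\varepsilon E_\varepsilon(t_\varepsilon)\|_{L^1}\ge c_0. \tag{1.4}
$$

*If $f_0$ has finite kinetic energy, which is automatic outside case (H), then*

$$
\iint|v|^2f_\varepsilon(t_\varepsilon)\le\iint|v|^2f_0-\frac{c_0^2}{2}. \tag{1.5}
$$

*If $f_0$ is regular, then $f_\varepsilon(0)$ is a smooth function and, for every $s\in\mathbb N$,*

$$
\|f_\varepsilon(0)-f_0\|_{W^{s,1}_{x,v}}\le C_s\,\varepsilon^{-s}e^{-(\gamma-\eta)T_\varepsilon}. \tag{1.6}
$$

**Theorem 2 (optimality of the rate).** *Assume (S), (G$_\beta$) or (H), with any $\gamma\ge0$. Let $T_\varepsilon$ be admissible, with $T_\varepsilon=o(\varepsilon^{-\beta})$ in case (G$_\beta$). Let $\eta,R>0$, and consider $R$-resolved data of total mass one such that*

$$
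\|n_\varepsilon(0)-n_0\|_0+\|u_\varepsilon(0)\|_0\le\varepsilon\,e^{-(\gamma+\eta)T_\varepsilon}.
$$

*For small $\varepsilon$, system (1.2) has a solution on $[0,t_\varepsilon]$ with these data, and*

$$
\sup_{t\le t_\varepsilon}\big(\|n_\varepsilon(t)-n_0\|_0+\|u_\varepsilon(t)\|_0+\|\varepsilon E_\varepsilon(t)\|_0\big)\to0.
$$

So when $\gamma>0$ and $T_\varepsilon\gg|\log\varepsilon|$, the critical size of a resolved perturbation in this range of times is $\exp(-(\gamma+o(1))t_\varepsilon/\varepsilon)$.

**Corollary 3.** *Let $\gamma>0$.*

*(a) If $f_0$ is regular, there is a single family of smooth nonnegative data with $\|f_\varepsilon(0)-f_0\|_{W^{s,1}}=O(\varepsilon^N)$ for all $s$ and $N$, and there are times $t_\varepsilon\le\varepsilon|\log\varepsilon|^2$, such that (1.4) holds and*

$$\liminf_{\varepsilon\to0}\|f_\varepsilon(t_\varepsilon)-f_0\|_{W^{-r,1}}>0\qquad\text{for every }r\in\mathbb N.$$

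*(b) Assume (G$_\beta$) with $\beta<1$. Then (1.4) and (1.5) hold at times $t_\varepsilon\to0$ for some data that converge to $(n_0,0)$ in a Gevrey norm $\sum_\ell e^{a_1|\ell|^\beta}\sup_w|\hat a(\ell,w)|$ with $a_1>0$.*

*(c) Assume (G$_1$). For every small fixed $t_*>0$ there are perturbations of size $e^{-(\gamma-\eta)t_*/\varepsilon}$ for which (1.4) and (1.5) hold at time $t_*$. No weak limit point of $f_\varepsilon(t_*)$ is the value at $t_*$ of an energy-conserving solution of the limit system with datum $f_0$.*

The Penrose criterion of [9] implies $\gamma>0$, by [9, Proposition 3.2]. Hence part (a) contains [9, Theorem 2.1].

The new content is the inhomogeneous cases (S) and (G$_\beta$), together with the sharp rate. Instability in case (H) is known from the works above, and is included because it needs no extra work. Part (b) shows that analyticity in Grenier's theorem cannot be replaced by Gevrey regularity near any unstable datum satisfying (G$_\beta$). Part (c) shows that exponential smallness is necessary near every unstable datum satisfying (G$_1$).

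As in [9], what is disproved is convergence uniformly in time. We make no claim about the solution after $t_\varepsilon$.

### 1.4 Method

A defect visible in weak topologies requires a wave of order one on a set of macroscopic size. We construct such a wave backwards from the final time, by a two-sided (Lyapunov–Perron) iteration stopped after about $T_\varepsilon$ steps. This needs neither a simple eigenvalue nor a smooth branch of eigenvalues. The nonlinear problem is then solved using an almost sharp upper bound on linear growth.

Several tools come from earlier work:

* the filtering of plasma oscillations is Grenier's [5];
* the use of the Penrose function as an elliptic symbol follows [12];
* choosing a mode of nearly maximal growth is classical [8];
* shrinking analytic norms are used for instability problems in [16, 17];
* the cut-off functions are Ehrenpreis's [13, §1.4];
* positivity comes from adding a small positive term to the background, and a related device appears in [15].

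**Conventions.** We write $T=T_\varepsilon$ and take $\varepsilon$ small, depending on the family $T_\varepsilon$ and on $c\le1$. Constants $C$ may depend on $f_0$ and on the parameters $\eta,\Gamma,\kappa,R$. They do not depend on $\varepsilon$, $c$ or the family $T_\varepsilon$. For functions of time, the supremum inside $\|\cdot\|_r$ is also taken over time. We denote by $\Pi_L$ the projection onto $|\ell|\le L$, and by $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ the projection onto gradients. For $0\le r'<r$,

$$
\|ag\|_r\le\|a\|_r\|g\|_r,\qquad \|\nabla a\|_{r'}\le\frac{\|a\|_r}{r-r'},\qquad \|a\|_{r'}\le\|a\|_0+\frac{r'}r\|a\|_r. \tag{1.7}
$$

## 2. A reference solution

Fix $\zeta\in C_c^\infty(\{|w|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|w|\le1$. Put $\zeta_V=\zeta(\cdot/V)$. Define

$$
\text{(S):}\quad L_\varepsilon=\varepsilon^{-1/4},\quad r=\varepsilon^{1/4};\qquad\qquad
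\text{(G}_\beta\text{):}\quad L_\varepsilon=\varepsilon^{-1},\quad r=\min(1,a_0/8)\,\varepsilon^{1-\beta}.
$$

Let $n^\sharp=\zeta_V\Pi_{L_\varepsilon}n_0$ and $\omega=V^2t_\varepsilon/r$. In case (G$_\beta$) we require $c\le a_0/8$. In both cases

$$
\|\Pi_{L_\varepsilon}n_0\|_{4r}\le C,\qquad \|n_0-\Pi_{L_\varepsilon}n_0\|_0+\|n_0-n^\sharp\|_0\le\varepsilon^2e^{-3T}, \tag{2.1}
$$

$$
\varepsilon\le t_\varepsilon\le t_\varepsilon/r\le\omega\le Cc,\qquad \varepsilon/r\to0. \tag{2.2}
$$

Moreover $\omega\to0$ in case (S), and also in case (G$_\beta$) if $T=o(\varepsilon^{-\beta})$. In case (H), put $\zeta_V=n^\sharp=1$. In all cases $\nu(W)\to1$. From now on, labels range over $W$ unless stated otherwise.

Let $b=b_\varepsilon(w)$ be a real Borel function supported in $W$, with $\sup|b|\to0$. It will be chosen later. Set

$$
\bar n^{\rm in}=\mathfrak m^{-1}(n^\sharp+b),
$$

where the constant $\mathfrak m=1+o(1)$ makes the total mass equal to one.

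**Lemma 4.** *If $c$ is small, (1.2) has a real solution $(\bar n,\bar u,\bar E)$ on $[0,t_\varepsilon]$ with data $(\bar n^{\rm in},0)$. In case (H) it is stationary, with $\bar u=\bar E=0$. In the other cases*

$$
\|\bar n-\bar n^{\rm in}\|_r+\|\bar u\|_r+\|\varepsilon\nabla\bar u\|_r+\|\varepsilon\bar E\|_r\le C\omega. \tag{2.3}
$$

*In all cases $\|\bar\rho-1\|_0\to0$ and $\|\varepsilon\bar E(0)\|_0\to0$.*

*Proof.* Case (H) is immediate. Otherwise, let $F(0)$ be the gradient with $\varepsilon\operatorname{div}F(0)=\int\bar n^{\rm in}d\nu-1$, and let $J(0)=\mathbb Q\int w\bar n^{\rm in}d\nu$. The constraints on $n_0$ make both vanish in case (G$_\beta$). In case (S), the constraints, (2.1) and $rL_\varepsilon=1$ give $\|F(0)\|_{4r}+\|J(0)\|_{4r}\le C\varepsilon$.

We use the unknowns $Y=(n,\xi,z)$, where $F+iJ=e^{it/\varepsilon}z$ and $u=\xi+J$. Here $z$ is regarded as a pair of real vector fields. With $v=w+u$, consider

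$$
\partial_tn=-\operatorname{div}(nv),\qquad \partial_t\xi=-v\cdot\nabla u-S,\qquad \partial_tz=ie^{-it/\varepsilon}S,
$$

$$
S=\mathbb Q\Big[F\operatorname{div}F-\operatorname{div}\int n\,v\otimes v\,d\nu\Big].
$$

Write this as $\partial_tY=\mathcal F(t,Y)$. The right side is polynomial, has coefficients continuous in $t$, and contains one derivative in each term. So for $r'<r''\le4r$, and for $Y,Y'$ in the unit ball of $\|\cdot\|_{r''}$ around $Y(0)$,

$$
\|\mathcal F(t,Y)\|_{r'}\le\frac{M_0}{r''-r'},\qquad \|\mathcal F(t,Y)-\mathcal F(t,Y')\|_{r'}\le\frac{M_0\|Y-Y'\|_{r''}}{r''-r'},\qquad M_0=CV^2.
$$

Under these two bounds, the abstract Cauchy–Kovalevskaya theorem [18] gives a solution with $\|Y(t)-Y(0)\|_{r'}<1$ for $t<c_*(4r-r')/M_0$, where $c_*$ is an absolute constant.

Take $r'=3r$. If $c$ is small, the time interval contains $[0,t_\varepsilon]$, and there $\|\partial_tY(t)\|_{2r}\le CV^2/r$. Integrating each Fourier coefficient in time gives $\|Y-Y(0)\|_{2r}\le C\omega$, with the supremum in time inside the sum. With $\bar E=F/\varepsilon$, this and (2.2) give (2.3).

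It remains to check (1.2). The field $F$ is a gradient, and

$$\partial_tF=-J/\varepsilon,\qquad \partial_tJ=F/\varepsilon+S,\qquad \partial_tu+v\cdot\nabla u=F/\varepsilon.$$

Let $\Theta=\int n\,d\nu-1-\varepsilon\operatorname{div}F$ and $j=\int nv\,d\nu$. Then

$$
\partial_t\Theta=\operatorname{div}(J-j),\qquad \partial_tj=-\operatorname{div}\int n\,v\otimes v\,d\nu+\frac F\varepsilon\int n\,d\nu.
$$

Hence $\partial_t^2\Theta=-\varepsilon^{-1}\operatorname{div}(\Theta F)$, with $\Theta=\partial_t\Theta=0$ at $t=0$. Iterate the integral form of this equation $m$ times, losing $r/m$ of the radius each time. This gives $\|\Theta(t)\|_0\le C(C_\varepsilon m)^mt^{2m}/(2m)!$, which tends to $0$ as $m\to\infty$. So $\Theta=0$.

Finally, $\|\bar\rho-1\|_0\le(\varepsilon/r)\|F\|_r\to0$. ∎

Outside case (H), it follows that

$$
\|\bar n\|_r\le C,\qquad \|\bar n-n_0\|_0\le C\omega+o(1)\le Cc. \tag{2.4}
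$$

## 3. An upper bound on linear growth

From now on we use the fast time $\tau=t/\varepsilon\in[0,T]$, and write

$$\mathbf d=\varepsilon\nabla_x,\qquad \mathcal T=\partial_\tau+w\cdot\mathbf d.$$

We seek solutions of (1.2) in the form

$$
n=\bar n-\mathbf d\cdot p,\qquad u=\bar u+y,\qquad \varepsilon E=\varepsilon\bar E+G,\qquad G=-\mathbb Q\int_Wp\,d\nu. \tag{3.1}
$$

The Poisson equation then holds automatically. The continuity equation holds if $\mathcal Tp=nu-\bar n\bar u$. So it suffices that $U=(p,y)$ solve

$$
\mathcal LU=\mathcal N(U,U), \tag{3.2}
$$

where

$$
\mathcal LU=\big(\mathcal Tp-\bar ny+\bar u\,\mathbf d\cdot p,\ \ \mathcal Ty-G+\bar u\cdot\mathbf dy+y\cdot\mathbf d\bar u\big),\qquad
\mathcal N(U,U')=-\big(y\,\mathbf d\cdot p',\ y\cdot\mathbf dy'\big).
$$

Fix $0<\kappa\le1$. For $s>0$ put $e_{s,\ell}(\tau)=\exp\big((s+\kappa\varepsilon|\ell|)(T+1-\tau)\big)$, and define

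$$
\|a\|_{Y_s}=\sum_\ell\sup_w\|e_{s,\ell}\,\hat a\|_{L^2(0,T)},\qquad
\|a\|_{X_s}=\sum_\ell\sup_w\|e_{s,\ell}\,\hat a\|_{C[0,T]}+\|a\|_{Y_s}+\|\mathbf da\|_{Y_s}.
$$

These norms increase with $s$. The $X_s$ norm controls $\|a\|_{\kappa\varepsilon}$, and therefore $\|a\|_0+\|\mathbf da\|_0$. The triangle inequality for frequencies gives

$$
\|ga\|_{Y_s}\le\|g\|_{2t_\varepsilon}\|a\|_{Y_s},\qquad \|\mathcal N(U,U')\|_{Y_{2s}}\le C\|U\|_{X_s}\|U'\|_{X_s}. \tag{3.3}
$$

If $a(0)$ has spectrum in $|\varepsilon\ell|\le R$, then

$$
\|a\|_{X_s}\le C_s\big(\|\mathcal Ta\|_{Y_s}+e^{(s+\kappa R)T}\|a(0)\|_0\big). \tag{3.4}
$$

Indeed, with $s_\ell=s+\kappa\varepsilon|\ell|$, Duhamel's formula gives

$$
|e_{s,\ell}\hat a|(\tau)\le e^{-s_\ell\tau}|e_{s,\ell}\hat a|(0)+\int_0^\tau e^{-s_\ell(\tau-\tau')}\,|e_{s,\ell}\widehat{\mathcal Ta}|(\tau')\,d\tau'.
$$

The convolution has norm at most $s_\ell^{-1}$ on $L^2$, which pays for the derivative $\mathbf d$. It has norm at most $(2s_\ell)^{-1/2}$ from $L^2$ to $L^\infty$.

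We also use the following bound, valid for $\operatorname{Re}\lambda\ge s>0$:

$$
\big|(\lambda+iq\cdot w)^{-1}-(\lambda+iq'\cdot w)^{-1}\big|\le C_s\min(1,|q-q'||w|). \tag{3.5}
$$

The $\nu$-integral of the right side tends to $0$ with $|q-q'|$.

**Lemma 5.** *If $\Gamma>\gamma$, then $|D|$ has a positive lower bound on $\mathbb T^d\times\mathbb R^d\times\{\operatorname{Re}\lambda\ge\Gamma\}$.*

*Proof.* Suppose $D(x_j,k_j,\lambda_j)\to0$ with $\operatorname{Re}\lambda_j\ge\Gamma$. Since $|D-1|\le(\operatorname{Re}\lambda)^{-2}$, the real parts are bounded. The functions $\lambda\mapsto D(x_j,k_j,\lambda+i\operatorname{Im}\lambda_j)$ are locally uniformly bounded and have no zeros in $\{\operatorname{Re}\lambda>\gamma\}$. By Montel's theorem a subsequence converges there. The limit has a zero, and it does not vanish for $\operatorname{Re}\lambda>1$. This contradicts Hurwitz's theorem. ∎

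**Proposition 6.** *Let $\Gamma>\gamma$ and $R\ge1$, and let $c$ be small. Let $S\in Y_\Gamma$, and let $U(0)$ be bounded with spectrum in $|\varepsilon\ell|\le R$. Then $\mathcal LU=S$ has a unique solution in $X_\Gamma$ with this initial value, and*

$$
\|U\|_{X_\Gamma}\le C\big(\|S\|_{Y_\Gamma}+e^{(\Gamma+\kappa R)T}\|U(0)\|_0\big).
$$

*Proof.* By Lemma 4 and (3.3), $\mathcal L-\mathcal T$ is bounded from $X_\Gamma$ to $Y_\Gamma$. Subtracting the free transport of $U(0)$ and using (3.4), we may assume $U(0)=0$. Let $\mathcal T^{-1}$ denote the inverse of $\mathcal T$ with zero initial data.

*Step 1: a model operator.* Let $L$ be a large constant, and take $c$ so small that $4Lt_\varepsilon\le1$. In case (H) take $L=0$. The constants $C$ in this proof do not depend on $L$.

Let $\mathcal L_0$ be $\mathcal L$ with $(\bar n,\bar u)$ replaced by $(\Pi_Ln_0,0)$. Then $\mathcal L_0-\mathcal T$ has norm at most $C$ on every $Y_s$, while $\mathcal T^{-1}$ has norm at most $1/s$. For fixed $\varepsilon$, all the $Y_s$ coincide as sets. Taking $s$ large, we see that $\mathcal L_0U=S$, $U(0)=0$ has a unique solution in $Y_\Gamma$.

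This solution satisfies

$$y=\mathcal T^{-1}(G+S_2),\qquad p=\mathcal T^{-1}\big((\Pi_Ln_0)y+S_1\big).$$

Put $\mathcal KG=\int_W\mathcal T^{-1}\big((\Pi_Ln_0)\mathcal T^{-1}G\big)\,d\nu$. Since $G=\mathbb QG$,

$$
\big(1+\mathcal K+[\mathbb Q,\mathcal K]\big)G=G+\mathbb Q\mathcal KG=S',\qquad \|S'\|_{Y_\Gamma}\le C\|S\|_{Y_\Gamma}. \tag{3.6}
$$

*Step 2: symbols.* Let $h$ be bounded and holomorphic on $\{\operatorname{Re}\lambda>\Gamma\}$. The Laplace transform defines a causal operator $h(\partial_\tau)$. By the Paley–Wiener and Plancherel theorems, its norm on $L^2((0,T),e^{-2s\tau}d\tau)$ is at most $\sup|h|$, for every $s\ge\Gamma$.

Consider symbols $a=\sum_\ell a_\ell(q,\lambda)e^{i\ell\cdot x}$, possibly matrix-valued, whose coefficients are such functions of $\lambda$. Define

$$
[a]=\sum_\ell\sup_{q,\lambda}|a_\ell|,\qquad
\operatorname{Op}(a)\big(g(\tau)e^{i\ell'\cdot x}\big)=\sum_\ell e^{i(\ell+\ell')\cdot x}\,a_\ell(\varepsilon\ell',\partial_\tau)g.
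$$

The norm $[\,\cdot\,]$ is submultiplicative. If $a$ has spectrum in $|\ell|\le2L$, then

$$
\|\operatorname{Op}(a)\|_{Y_\Gamma\to Y_\Gamma}\le e^{4Lt_\varepsilon}[a]\le e\,[a]. \tag{3.7}
$$

The operator $\operatorname{Op}(a)\operatorname{Op}(a')$ has symbol

$$\sum_{\ell,\ell'}a_\ell(q+\varepsilon\ell',\lambda)\,a'_{\ell'}(q,\lambda)\,e^{i(\ell+\ell')\cdot x}.$$

We have $\mathcal K=\operatorname{Op}(K)$, where $K_\ell=0$ for $|\ell|>L$ and otherwise

$$
K_\ell(q,\lambda)=\int_W\frac{\hat n_0(\ell,w)\,\nu(dw)}{(\lambda+i(q+\varepsilon\ell)\cdot w)(\lambda+iq\cdot w)}.
$$

By (3.5) and $\nu(W)\to1$, we get $[1+K-\Pi_LD]\to0$ as $\varepsilon\to0$.

The commutator $[\mathbb Q,\mathcal K]$ has symbol coefficients

$$\big(Q(q+\varepsilon\ell)-Q(q)\big)K_\ell(q,\lambda),\qquad Q(q)=\frac{q\otimes q}{|q|^2},\quad Q(0)=0.$$

These vanish for $\ell=0$. Let $0<|\ell|\le L$. If $|q|\ge\sqrt\varepsilon$, the first factor is $O(L\sqrt\varepsilon)$. If $|q|<\sqrt\varepsilon$, then by (3.5) the second factor equals

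$$\lambda^{-2}\int_{\mathbb R^d}\hat n_0(\ell,w)\,\nu(dw)+o(1)=o(1),$$

because $\int n_0\,d\nu$ is constant in $x$. So the symbol of the commutator tends to $0$ in the norm $[\,\cdot\,]$.

*Step 3: a parametrix.* By Lemma 5, $1/D$ and all its $x$-derivatives are bounded for $\operatorname{Re}\lambda\ge\Gamma$. Hence $[1/D]<\infty$, and likewise $[D]<\infty$. By (3.5), the coefficients of $1/D$ are uniformly continuous in $q$, uniformly in $\lambda$.

Let $A=\Pi_L(1/D)$. Then $[A]\le C$, and $[A\,\Pi_LD-1]\le1/12$ for large $L$. By Step 2, for small $\varepsilon$ the symbol of

$$\operatorname{Op}(A)\big(1+\mathcal K+[\mathbb Q,\mathcal K]\big)-1$$

has norm at most $1/6$ and spectrum in $|\ell|\le2L$. By (3.7) this operator has norm less than $1/2$. So (3.6) gives $\|G\|_{Y_\Gamma}\le C\|S\|_{Y_\Gamma}$. Applying (3.4) to $y$ and then to $p$, we obtain $\|\mathcal L_0^{-1}\|_{Y_\Gamma\to X_\Gamma}\le C$.

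*Step 4: perturbation.* By (3.3), (1.7) and (2.1)–(2.4),

$$
\|\mathcal L-\mathcal L_0\|_{X_\Gamma\to Y_\Gamma}\le C\big(\|\bar n-\Pi_Ln_0\|_{2t_\varepsilon}+\|\bar u\|_{2t_\varepsilon}+\|\mathbf d\bar u\|_{2t_\varepsilon}\big)\le C\big(\|n_0-\Pi_Ln_0\|_0+c\big).
$$

In case (H) the left side is $o(1)$. Choose first $L$ large and then $c$ small. A Neumann series finishes the proof. ∎

## 4. A growing wave of macroscopic extent

Assume $0<\eta<\gamma$. Choose a zero $(x_0,k_0,\lambda_0)$ of $D$ with $\operatorname{Re}\lambda_0>\max(\gamma-\eta,3\gamma/4)$. Then $k_0\ne0$, because $D(x,0,\lambda)=1+\lambda^{-2}$.

By dominated convergence, $D(x_0,k_0,\lambda)\to1$ as $|\lambda|\to\infty$ in $\{\operatorname{Re}\lambda\ge\gamma/2\}$. So this function has finitely many zeros there, and we can fix $\sigma$ with

$$
\max(\gamma-\eta,3\gamma/4)<\sigma<\operatorname{Re}\lambda_0,\qquad \inf_{\operatorname{Re}\lambda=\sigma}|D(x_0,k_0,\lambda)|>0.
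$$

Set $R=|k_0|+3$, $\Gamma=5\gamma/4$ and $\kappa=\gamma/(8R)$. Then

$$
\Gamma/2+\kappa R\le\sigma<1,\qquad \Gamma+\kappa R\le2. \tag{4.1}
$$

In Section 2 we now choose

$$b=\delta\,\zeta_V,\qquad \delta=e^{-\sigma T}.$$

By (2.1), $\mathfrak m=1+O(\delta)$, and

$$
\bar n^{\rm in}=\zeta_V\tilde n,\qquad \tilde n=\mathfrak m^{-1}(\Pi_{L_\varepsilon}n_0+\delta)\ge\delta/2. \tag{4.2}
$$

In case (H) we have $\bar n=\tilde n=1$.

Let $k$ be a point of $2\pi\varepsilon\mathbb Z^d$ nearest to $k_0$. Put $n_*(w)=n_0(x_0,w)$ and

$$D_*(\lambda)=1+\int_W\frac{n_*\,d\nu}{(\lambda+ik\cdot w)^2}.$$

By (3.5), $D_*\to D(x_0,k_0,\cdot)$ uniformly on $\{\operatorname{Re}\lambda\ge\sigma\}$. Hence $|D_*|\ge1/C$ on the line $\operatorname{Re}\lambda=\sigma$, and $D_*$ has a zero $\lambda_*\to\lambda_0$.

Extend $(\bar n,\bar u)$ by $(\bar n^{\rm in},0)$ to $\tau<0$. This defines $\mathcal L$ on $(-\infty,T]$, with the same bounds on its coefficients. Put

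$$
|a|_0=\sum_\ell\sup_w\|e^{\sigma(T-\tau)}\hat a\|_{L^2(-\infty,T)},\qquad
\mathcal Ia(\tau,x,w)=\int_0^\infty a(\tau-s,x-\varepsilon sw,w)\,ds.
$$

The Young and Cauchy–Schwarz inequalities give

$$
|\mathcal Ia|_0\le C|a|_0,\qquad \|\mathcal Ia(\tau)\|_0\le Ce^{\sigma(\tau-T)}|a|_0. \tag{4.3}
$$

If $|a|_0$ and $|\mathcal Ta|_0$ are finite, then $a=\mathcal I\mathcal Ta$. Indeed, the Fourier coefficients of the difference have constant modulus in $\tau$, so they must vanish. The same facts hold for the operator $\partial_\tau+ik\cdot w$.

**Proposition 7.** *There is $c_1>0$ such that, if $c$ is small, there is a real $U^a=(p^a,y^a)$ on $(-\infty,T]$ with spectrum in $|\varepsilon\ell|\le R-1$ and*

$$
|U^a|_0+|\mathcal TU^a|_0\le C,\qquad |\mathcal LU^a|_0\le Ce^{-3T},\qquad \Big|k\cdot\int_W\hat p^a(T,k/\varepsilon,w)\,\nu(dw)\Big|\ge c_1.
$$

*Proof.* *Step 1: a local formulation.* We keep the potential as an unknown, so that the equations are differential in $x$. Let $\mathbf d_k=ik+\mathbf d$. For $Z=(p,y,\phi)$, with $\phi$ scalar and independent of $w$, put

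$$
PZ=\begin{pmatrix}(\partial_\tau+w\cdot\mathbf d_k)p-\bar ny+\bar u\,\mathbf d_k\cdot p\\[2pt]
(\partial_\tau+w\cdot\mathbf d_k)y-\mathbf d_k\phi+\bar u\cdot\mathbf d_ky+y\cdot\mathbf d\bar u\\[2pt]
\mathbf d_k\cdot\big(\mathbf d_k\phi+\int_Wp\,d\nu\big)\end{pmatrix}.
$$

Let $h=\min(1,|k_0|/2)$ and $\Pi=\Pi_{h/\varepsilon}$. Suppose $Z=\Pi Z$ and $PZ=(S_1,S_2,S_3)$. Then

$$
\mathcal L\big(e^{ik\cdot x/\varepsilon}(p,y)\big)=e^{ik\cdot x/\varepsilon}\big(S_1,\ S_2+\mathbf d_k(\mathbf d_k\cdot\mathbf d_k)^{-1}S_3\big). \tag{4.4}
$$

Here $S_3=\Pi S_3$, and $|k+\varepsilon\ell|\ge|k_0|/4$ on its spectrum. So the right side has norm at most $C|PZ|_0$.

*Step 2: the frozen operator.* Let $P_0$ be $P$ with $(\mathbf d_k,\bar n,\bar u)$ replaced by $(ik,n_*,0)$. Let $P_1=P-P_0$.

Given $S$ with $|S|_0<\infty$, extend it by zero to $\tau>T$. Take the two-sided Laplace transform on the line $\operatorname{Re}\lambda=\sigma$. With $z=\lambda+ik\cdot w$, the equation $P_0Z=S$ is solved by

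$$
\phi=\frac{-1}{|k|^2D_*}\Big(S_3-ik\cdot\int_W\Big(\frac{S_1}z+\frac{n_*S_2}{z^2}\Big)d\nu\Big),\qquad y=\frac{ik\phi+S_2}z,\qquad p=\frac{n_*y+S_1}z.
$$

Restricting to $\tau\le T$ defines a right inverse $\mathcal G$ of $P_0$. By Plancherel's theorem and Minkowski's inequality, $|\mathcal GS|_0\le C|S|_0$. By the analogue of (4.3), the first component of $\mathcal GS$ also satisfies

$$\|p(T)\|_0\le C|S|_0. \tag{4.5}$$

The operator $\mathcal G$ acts only in $(\tau,w)$. It therefore commutes with $\partial_x$ and preserves supports in $x$.

Since $D_*(\lambda_*)=0$, for any function $\chi(x)$ we have $P_0Z_0=0$, where

$$
Z_0=(p_0,y_0,\phi_0)=\chi(x)\,e^{\lambda_*(\tau-T)}\Big(\frac{ik\,n_*}{(\lambda_*+ik\cdot w)^2},\ \frac{ik}{\lambda_*+ik\cdot w},\ 1\Big).
$$

For the same reason,

$$ik\cdot\int_Wp_0(T)\,d\nu=|k|^2\chi. \tag{4.6}$$

In case (H), take $\chi=1$. Then $PZ_0=0$, and $U^a=2\operatorname{Re}\big(e^{ik\cdot x/\varepsilon}(p_0,y_0)\big)$ proves the proposition. We now treat the other cases.

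*Step 3: the cut-off.* Let $0<\varrho<1/8$ be a constant to be fixed, and assume $c\le\varrho^2$. The constants $C$ below do not depend on $\varrho$. Put $N=\lceil T\rceil$ and $M=3N$. Let $B$ be the closed ball of radius $\varrho$ around $x_0$.

Take $\chi_0\in C_c^\infty(\{|x|<1/2\})$, nonnegative and of integral one. Let $\chi$ be the convolution of $\chi_0((x-x_0)/\varrho)$ with $M$ copies of $(M/\varrho)^d\chi_0(Mx/\varrho)$. Then $\chi$ is supported in $B$ and $\int\chi=\varrho^d$. The first factor has $\|\cdot\|_0$ norm at most $C$. Placing each derivative on a different one of the other factors gives

$$
\|\partial^\alpha\chi\|_0\le C\,(C_dM/\varrho)^{|\alpha|}\qquad(|\alpha|\le M),
$$

with a dimensional constant $C_d\ge\sqrt d$. For $m\le M$ define

$$
\Lambda=\frac{C_dM}{\varrho r},\qquad |a|_m=\max_{|\alpha|\le m}\Lambda^{-|\alpha|}|\partial_x^\alpha a|_0.
$$

Since $r\le1$ and $\operatorname{Re}\lambda_*-\sigma\ge1/C$, we have $|Z_0|_M\le C$. By (2.2),

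$$
\varepsilon V\Lambda\le C\omega/\varrho\le C\varrho. \tag{4.7}
$$

*Step 4: $P_1$ is small on functions supported in $B$.* We claim that for $2\le m\le M$,

$$
|P_1Z|_{m-2}\le C\varrho\,|Z|_m\qquad\text{if }Z\text{ is supported in }B, \tag{4.8}
$$

and that $|P_1Z|_0\le C|Z|_2$ for every $Z$. Explicitly,

$$
P_1Z=\begin{pmatrix}w\cdot\mathbf dp-(\bar n-n_*)y+\bar u\,\mathbf d_k\cdot p\\[2pt]
w\cdot\mathbf dy-\mathbf d\phi+\bar u\cdot\mathbf d_ky+y\cdot\mathbf d\bar u\\[2pt]
2ik\cdot\mathbf d\phi+\mathbf d\cdot\mathbf d\phi+\mathbf d\cdot\int_Wp\,d\nu\end{pmatrix}.
$$

By (4.7), $|\mathbf da|_{m-1}+|w\cdot\mathbf da|_{m-1}\le C\varrho|a|_m$. This handles all terms whose coefficients do not depend on $x$.

For a coefficient $g$, use the Leibniz formula and $\binom{\alpha}{\alpha'}\le M^{|\alpha'|}/\alpha'!$. For $|\alpha|\le m$ this gives

$$
\Lambda^{-|\alpha|}\big|\partial^\alpha(ga)-g\,\partial^\alpha a\big|_0\le|a|_m\sum_\ell\big(e^{\sqrt d\,M|\ell|/\Lambda}-1\big)\sup_{\tau,w}|\hat g(\ell)|\le\varrho\,\|g\|_r\,|a|_m. \tag{4.9}
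$$

The last step uses $\sqrt d\,M/\Lambda\le\varrho r$ and convexity of the exponential. Together with (2.3), this handles all terms containing $\bar u$.

There remains $g=\bar n-n_*$, for which $\|g\|_r\le C$. By (4.9), it suffices to show that $|ga|_0\le C\varrho|a|_0$ when $a$ is supported in $B$. By (2.4), $\|\bar n-n_0\|_0\le C\varrho$. Next let $\tilde\chi=\zeta((x-x_0)/\varrho)$, which equals $1$ on $B$. Since the Fourier transform $\hat\zeta$ is a Schwartz function,

$$
\big\|\tilde\chi\,(e^{i\ell'\cdot(x-x_0)}-1)\big\|_0=\varrho^d\sum_\ell\big|\hat\zeta(\varrho(\ell-\ell'))-\hat\zeta(\varrho\ell)\big|\le C\varrho|\ell'|.
$$

Summing over the Fourier series of $n_0$ gives $\|\tilde\chi(n_0-n_*)\|_0\le C\varrho\|\nabla n_0\|_0$. This proves (4.8). Without the support condition, we use $\|\bar n-n_*\|_0\le C$ instead.

*Step 5: iteration.* Put

$$Z_j=(-\mathcal GP_1)^jZ_0,\qquad Z=(p,y,\phi)=\sum_{j<N}Z_j.$$

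Each $Z_j$ is supported in $B$, so (4.8) gives $|Z_j|_{M-2j}\le C(C\varrho)^j$. The sum telescopes under $P$, leaving $PZ=P_1Z_{N-1}$. For small $\varrho$ we obtain, using (4.5) for the last bound,

$$
|Z|_{N+2}+|P_1Z|_N\le C,\qquad |PZ|_0\le C(C\varrho)^N,\qquad \|p(T)-p_0(T)\|_0\le C\varrho.
$$

The function $p(T)-p_0(T)$ is supported in $B$, so its integral in $x$ is $O(\varrho^{d+1})$. By (4.6),

$$
\Big|k\cdot\int_W\hat p(T,0,w)\,\nu(dw)\Big|\ge|k|^2\varrho^d-C\varrho^{d+1}. \tag{4.10}
$$

*Step 6: frequency truncation.* If $|\varepsilon\ell|>h$, then $1\le(\sqrt d\,\varepsilon/h)^N\sum_i|\ell_i|^N$. By (4.7), this gives

$$|(1-\Pi)a|_m\le C(C\varrho)^N|a|_{m+N}.$$

Since $P_0$ commutes with $\Pi$,

$$
P\Pi Z=\Pi PZ+(1-\Pi)P_1Z-P_1(1-\Pi)Z.
$$

Hence $|P\Pi Z|_0\le C(C\varrho)^N$.

Now fix $\varrho$ so small that $C\varrho\le e^{-3}$ and the right side of (4.10) is at least $c_1:=|k_0|^2\varrho^d/2$. Define

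$$U^a=2\operatorname{Re}\big(e^{ik\cdot x/\varepsilon}\,\Pi(p,y)\big).$$

Then $|U^a|_0\le C$. Since $\mathcal L$ is real, (4.4) gives $|\mathcal LU^a|_0\le Ce^{-3T}$. These two bounds and the bounded spectrum give $|\mathcal TU^a|_0\le C$.

The conjugate wave has no Fourier coefficient at $k/\varepsilon$, because $h<2|k|$. So the required lower bound is (4.10). ∎

## 5. Proofs of the main results

### Proof of Theorem 1

Keep the parameters of Section 4. Take $c$ small enough for Lemma 4 and Propositions 6 and 7. Outside case (H), require also $r\ge4t_\varepsilon$.

**Step 1: the initial perturbation.** We replace $U^a(0)$ by a nearby datum whose dependence on $w$ is explicit. Let $G^a=-\mathbb Q\int_Wp^a\,d\nu$. For $\tau\le0$ and all $w\in\mathbb R^d$, put

$$
y^0=\mathcal IG^a,\qquad \tilde p=\mathcal I(\tilde n\,y^0),\qquad p^0=\zeta_V\tilde p,\qquad U^{\rm in}=(p^0,y^0)\big|_{\tau=0}.
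$$

These functions are real. Their spectra lie in $|\varepsilon\ell|\le R$, because the spectrum of $\tilde n$ lies in $|\varepsilon\ell|\le1$. By (4.3),

$$
\|y^0(0)\|_0+\|\tilde p(0)\|_0+\|\mathbf d\tilde p(0)\|_0\le C\delta. \tag{5.1}
$$

Write $\mathcal LU^a=(S_1,S_2)$. For $\tau\le0$ the background is $(\bar n^{\rm in},0)$. Therefore

$$y^a-y^0=\mathcal IS_2,\qquad p^a-p^0=\mathcal I\big(\bar n^{\rm in}(y^a-y^0)+S_1\big),$$

and (4.3) gives

$$
\|U^{\rm in}-U^a(0)\|_0\le Ce^{-3T}. \tag{5.2}
$$

**Step 2: bounds in the norms of Section 3.** We claim that

$$
\|U^a\|_{X_{\Gamma/2}}\le C,\qquad \|\mathcal LU^a\|_{Y_\Gamma}\le Ce^{-T}. \tag{5.3}
$$

On the spectrum of $U^a$, (4.1) gives $e_{\Gamma/2,\ell}\le Ce^{\sigma(T-\tau)}$. By (4.3), $\|U^a(0)\|_0\le Ce^{-\sigma T}$. So (3.4) gives the first bound. In particular $\|U^a\|_{X_\Gamma}\le Ce^T$.

For the second bound, split the frequencies. If $|\varepsilon\ell|\le R$, then $e_{\Gamma,\ell}\le Ce^{2T}$. These frequencies contribute at most $Ce^{2T}|\mathcal LU^a|_0\le Ce^{-T}$.

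Frequencies with $|\varepsilon\ell|>R$ do not occur in case (H). In the other cases they come only from products of $U^a$ or $\mathbf dU^a$ with $(1-\Pi_{1/\varepsilon})g$, where $g$ is $\bar n$, $\bar u$ or $\mathbf d\bar u$. For these,

$$
\|(1-\Pi_{1/\varepsilon})g\|_{2t_\varepsilon}\le e^{-(r-2t_\varepsilon)/\varepsilon}\|g\|_r\le Ce^{-2T}.
$$

By (3.3), they also contribute at most $Ce^{-T}$.

**Step 3: the exact solution.** Let $\vartheta>0$ be a small constant. We solve (3.2) with $U(0)=\vartheta U^{\rm in}$ by writing $U=\vartheta U^a+U'$, where

$$
\mathcal LU'=-\vartheta\mathcal LU^a+\mathcal N(\vartheta U^a+U',\,\vartheta U^a+U'),\qquad U'(0)=\vartheta\big(U^{\rm in}-U^a(0)\big).
$$

Proposition 6 turns this into a fixed point problem on the real ball $\|U'\|_{X_\Gamma}\le\vartheta$. Use (3.3) with $s=\Gamma/2$, together with (4.1), (5.2) and (5.3). The fixed point map has values of norm at most $C(\vartheta e^{-T}+\vartheta^2)$, and Lipschitz constant at most $C\vartheta$. For $\vartheta$ small and then $\varepsilon$ small, it has a fixed point with

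$$\|U'\|_{X_\Gamma}\le C\vartheta^2.$$

Now (3.1) defines a solution $(n_\varepsilon,u_\varepsilon,E_\varepsilon)$ of (1.2). For each $w$ it is continuous in time with values in analytic functions, and hence $C^1$ in time by the equations.

Its initial data are $R$-resolved and equal

$$
n_\varepsilon(0)=\zeta_V\big(\tilde n-\vartheta\,\mathbf d\cdot\tilde p(0)\big),\qquad u_\varepsilon(0)=\vartheta y^0(0).
$$

By (4.2) and (5.1), $n_\varepsilon(0)\ge\zeta_V(\delta/2-C\vartheta\delta)\ge0$ for small $\vartheta$. The continuity equation preserves this sign.

By (2.1) and (5.1), the left side of (1.3) is at most $C\delta$. Since $\sigma>\gamma-\eta$ and $T\to\infty$, this proves (1.3).

**Step 4: the instability.** We have $\rho_\varepsilon=\bar\rho-\mathbf d\cdot\int_Wp\,d\nu$. By Lemma 4 and Proposition 7,

$$
|\hat\rho_\varepsilon(t_\varepsilon,k/\varepsilon)|\ge\vartheta c_1-C\vartheta^2-o(1)\ge\vartheta c_1/2
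$$

once $\vartheta$ is fixed small enough. By the Poisson equation, the same Fourier coefficient of $\varepsilon E_\varepsilon$ has modulus at least $\vartheta c_1/(2R)$. Fourier coefficients are bounded by the $L^1$ norm, so (1.4) holds with $c_0=\vartheta c_1/(2R)$. This constant does not depend on the family $T_\varepsilon$.

Suppose $f_0$ has finite kinetic energy. Then $\nu$ has a finite second moment in all three cases. With $j_\varepsilon=\int vf_\varepsilon\,dv$, system (1.2) gives

$$\frac d{dt}\iint|v|^2f_\varepsilon=2\int j_\varepsilon\cdot E_\varepsilon,\qquad \varepsilon^2\partial_tE_\varepsilon=-\mathbb Qj_\varepsilon.$$

So $\iint|v|^2f_\varepsilon+\|\varepsilon E_\varepsilon\|_{L^2}^2$ is constant in time. At $t=0$ it equals $\iint|v|^2f_0+o(1)$, by (1.3), (5.1) and Lemma 4. At $t=t_\varepsilon$, (1.4) gives $\|\varepsilon E_\varepsilon\|_{L^2}\ge c_0$. This proves (1.5).

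**Step 5: regular data.** Let $\|\cdot\|_{(s)}$ be the $W^{s,1}(\mathbb T^d\times\mathbb R^d)$ norm built from the derivatives $\varepsilon\partial_x$ and $\partial_w$.

In the integral defining $\mathcal I$, a $w$-derivative of the translation produces a factor at most $R$ times the integration variable. The exponential decay as $\tau\to-\infty$ absorbs such factors. Also $\|\partial_w^\alpha\tilde n\|_0\le C_\alpha$. So (5.1) holds for all derivatives in $\varepsilon\partial_x$ and $\partial_w$, with constants depending on the order.

The truncation error $n_0-n^\sharp$ is also $O(\delta)$ with all its derivatives. In case (S) it is $O(\varepsilon^\infty)$. In case (G$_\beta$), interpolation in $w$ gives $|\partial_w^\alpha\hat n_0(\ell,w)|\le C_\alpha e^{-a_0|\ell|^\beta/2}$, which suffices because $c\le a_0/8$.

Hence $g=n_\varepsilon(0)\,d\nu/dw$ satisfies $\|g-f_0\|_{(s)}\le C_s\delta$.

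The datum $f_\varepsilon(0)$ is the image of $g\,dx\,dw$ under $\Phi(x,w)=(x,w+\vartheta y^0(0,x,w))$. This map is a diffeomorphism, and $\Phi^{-1}-\mathrm{id}$ is $O(\delta)$ with all its derivatives in $\varepsilon\partial_x$ and $\partial_w$. Therefore $f_\varepsilon(0)=(g\circ\Phi^{-1})\det\nabla\Phi^{-1}$ is smooth and uniformly bounded. The chain rule and the mean value formula give

$$\|f_\varepsilon(0)-g\|_{(s)}\le C_s\delta\,\|g\|_{(s+1)}\le C_s\delta.$$

Since $\|\cdot\|_{W^{s,1}}\le\varepsilon^{-s}\|\cdot\|_{(s)}$, this proves (1.6). ∎

### Proof of Theorem 2

We may assume $\eta\le1\le R$. Put $\Gamma=\gamma+\eta/3$ and $\kappa=\eta/(3R)$. The hypothesis on $T_\varepsilon$ allows $c$ to be as small as we wish.

In Section 2, let $b(w)$ be the $x$-average of $n_\varepsilon(0)-n^\sharp$. Then $\mathfrak m=1$, and $n_\varepsilon(0)-\bar n^{\rm in}$ has zero mean for each $w$. So it equals $-\mathbf d\cdot p^{\rm in}$ for a gradient $p^{\rm in}$ with spectrum in $|\varepsilon\ell|\le R$. By (2.1),

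$$
\|p^{\rm in}\|_0\le\varepsilon^{-1}\|n_\varepsilon(0)-n^\sharp\|_0\le2e^{-(\gamma+\eta)T}.
$$

Thus $U(0)=(p^{\rm in},u_\varepsilon(0))$ satisfies $e^{(\Gamma+\kappa R)T}\|U(0)\|_0\le Ce^{-\eta T/3}$.

By Proposition 6, (3.3) and the contraction principle, (3.2) has a solution with $\|U\|_{X_\Gamma}\le Ce^{-\eta T/3}$. Hence $\|\mathbf d\cdot p\|_0+\|y\|_0+\|G\|_0\to0$.

The reference solution $(\bar n,\bar u,\varepsilon\bar E)$ converges to $(n_0,0,0)$ by Lemma 4, since it is stationary in case (H) and $\omega\to0$ otherwise. The conclusion follows from (3.1). ∎

### Proof of Corollary 3

**(a)** Apply Theorem 1, in case (S) or (H), with $\eta=\gamma/2$ and $T_\varepsilon=j|\log\varepsilon|$ for $j=1,2,\dots$. The constant $c_0$ does not depend on $j$.

Choose $\varepsilon_j\downarrow0$ so that for $\varepsilon\le\varepsilon_j$ the conclusions of the theorem hold, $j\le|\log\varepsilon|$, and

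$$\|f_\varepsilon(0)-f_0\|_{W^{s,1}}\le\varepsilon^s\qquad\text{for all }s\le\gamma j/5.$$

This is possible by (1.6). Use the $j$-th family for $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$.

It remains to find a fixed $\varphi\in\bigcap_rW^{r,\infty}$ with $\limsup\iint\varphi\,(f_\varepsilon(t_\varepsilon)-f_0)<0$.

If the kinetic energy is finite, take $\varphi=|v|^2\zeta(v/A)$. For a large constant $A$, (1.5) gives

$$
\iint\varphi f_\varepsilon(t_\varepsilon)\le\iint|v|^2f_0-\frac{c_0^2}2\le\iint\varphi f_0-\frac{c_0^2}4.
$$

Otherwise we are in case (H), and we take $\varphi=f_0$. The data are uniformly bounded and converge in $L^1$, hence in $L^2$. Conservation of the $L^2$ norm then gives

$$
2\iint f_0\,\big(f_\varepsilon(t_\varepsilon)-f_0\big)=-\|f_\varepsilon(t_\varepsilon)-f_0\|_{L^2}^2+o(1).
$$

Suppose the norm on the right tended to $0$ along a subsequence. A further subsequence would converge almost everywhere, and hence in $L^1$ by Scheffé's lemma. This contradicts (1.4).

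**(b)** Take $T_\varepsilon=c\varepsilon^{-\beta}$, so that $t_\varepsilon=c\varepsilon^{1-\beta}\to0$. Choose $0<a_1<a_0$ with $a_1R^\beta<c(\gamma-\eta)$. For $|\ell|\le R/\varepsilon$, the bound (1.3) absorbs the Gevrey weight. For $|\ell|>R/\varepsilon$, the difference of the data is the tail of $n_0$, which tends to $0$ in the Gevrey norm.

**(c)** Take $T_\varepsilon=t_*/\varepsilon$ with $t_*\le c$. The last assertion follows from (1.5) and the weak lower semicontinuity of the kinetic energy. ∎
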